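\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{theorem2}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fn}{\mathfrak{n}}
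\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\et}{\text{\'et}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Finitely presented groups and fundamental group schemes]{Finitely presented infinitesimal groups and fundamental group schemes of smooth projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which infinite group schemes occur as fundamental group schemes of smooth projective varieties over an algebraically closed field of characteristic $p$. We prove that the completion of every finitely presented infinitesimal group is a retract of a finite index subgroup of the Nori fundamental group scheme of a simply connected smooth projective surface. Conversely, every fundamental group scheme of finite height is such a completion. This solves the realization problem in finite height up to virtual retracts. We also realize, up to a central extension, the Frobenius kernels of the elementary groups over any finitely presented associative algebra. The geometric tool is a Godeaux--Serre construction for non-constant families of finite group schemes.
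\end{abstract}

\maketitle

\section*{Introduction}

Serre's problem asks for the groups that are fundamental groups of smooth projective varieties. Over the complex numbers, it has two very different halves. Every finite group occurs \cite{Ser}, whereas infinite groups are severely restricted by Hodge theory. The restrictions often survive a considerable weakening of the problem. Call a group a \emph{virtual retract} of $\pi$ if it is a retract of a subgroup of finite index of $\pi$. Since compact K\"ahler manifolds are formal \cite{DGMS}, a finitely presented group with a non-trivial rational Massey product in degree one, such as the integral Heisenberg group, is not even a virtual retract of a K\"ahler group.

In characteristic $p$, Nori's fundamental group scheme $\pi_1^N$ \cite{Nor} and the $S$-fundamental group scheme $\pi_1^S$ \cite{La1} have an infinitesimal part, which the \'etale fundamental group does not see. Mehta asked whether the finite half of Serre's problem has the same answer for them. After Li and Wang had treated the \'etale case, Bassan proved that it does.

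\begin{theorem2}[\cite{Bas}]
Over an infinite perfect field, every finite group scheme is the Nori and the $S$-fundamental group scheme of a smooth projective variety.
\end{theorem2}

This paper is about the other half.

\begin{question}
Which infinite infinitesimal groups arise from smooth projective varieties? Do they obey restrictions like those on K\"ahler groups?
\end{question}

Let $k$ be algebraically closed of characteristic $p>0$. The infinitesimal counterpart of a discrete group is a \emph{formal group} $\Gamma$, given by a connected cocommutative Hopf algebra $H$. We call $\Gamma$ \emph{finitely presented} if $H$ is finitely presented as an associative algebra. Its \emph{completion} $\widehat\Gamma$ is the Tannakian group of the finite dimensional $H$-modules. Examples are the finite infinitesimal group schemes, the enveloping algebras of finitely presented Lie algebras, and the restricted enveloping algebras of finitely presented restricted Lie algebras. Our main result says that, up to virtual retracts, finite presentation is the only restriction in finite height.

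\begin{thmA}[Theorem \ref{main}]
\hfill
\begin{enumerate}
\item Let $\Gamma$ be a finitely presented formal group and $d\geq 2$. There is a connected smooth projective variety $X$ of dimension $d$, with trivial \'etale fundamental group, such that $\pi_1^S(X,x)=\pi_1^N(X,x)$ has finite height and fits in an exact sequence
\[
1\to K\rtimes\widehat\Gamma\to \pi_1^N(X,x)\to \alpha_q^4\to 1
\]
for some group scheme $K$ and some power $q$ of $p$.
\item For every connected smooth projective variety $X$ and every $h\geq1$, the largest quotient of $\pi_1^N(X,x)$ of height at most $h$ is the completion of a finitely presented formal group.
\end{enumerate}
\end{thmA}

Thus the fundamental group schemes of finite height and the completions of finitely presented formal groups have the same virtual retracts. The passage to a subgroup of finite index is necessary: in general $\widehat\Gamma$ is not even a quotient of a fundamental group scheme (Remark \ref{sharp}).

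For a large class of examples we can describe the whole group up to a central subgroup. If $A$ is a finite dimensional $k$-algebra and $q$ is a power of $p$, let $E_{n,q}(A)$ be the finite subgroup scheme of $\GL_n(A)$ generated by the elementary matrices $1+caE_{ij}$, with $a\in A$ and $c\in\alpha_q$. For $A=k$ this is a Frobenius kernel of $\SL_n$.

\begin{thmB}[Theorem \ref{mainB}]
Let $R$ be a finitely presented associative $k$-algebra, $q>1$ a power of $p$, $n\geq5$ and $d\geq 2$. There is a connected smooth projective variety $X$ of dimension $d$, with trivial \'etale fundamental group, such that $\pi_1^S(X,x)=\pi_1^N(X,x)$ is a central extension of $\varprojlim_A E_{n,q}(A)$. Here $A$ runs through the finite dimensional quotients of $R$.
\end{thmB}

In particular, the finite dimensional modules over any finitely presented algebra form a full subcategory of the essentially finite bundles on a simply connected surface.

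Both theorems rest on the following observation. A finite subgroup of an algebraic group has no non-trivial projective family of conjugates, unless it is non-reduced. Infinitesimal subgroups do move in projective families, and such a family can generate an infinite group. To a family $\cN\to B$ of finite infinitesimal group schemes we attach its \emph{amalgam} $\pi(\cN)$, the universal constant group scheme receiving a homomorphism from $\cN$.

\begin{thmC}[Theorem \ref{GS}]
Let $B$ be a connected smooth projective variety with $\pi_1^{\et}(B)=1$ and $H^0(B,\Omega^1_B)=0$. Let $\cN$ be a finite flat group scheme over $B$ with infinitesimal fibres. Then $\pi(\cN)$ is the Nori and the $S$-fundamental group scheme of a smooth projective variety of any dimension $d\geq2$.
\end{thmC}

The proof of Theorem C adapts two ideas of \cite{Bas} to families: the bound on the singular locus of the Godeaux--Serre cover, and the use of Cartier descent on its regular locus. Most of our work goes into choosing the families and understanding their amalgams. For Theorem A we use subgroups of a wreath product, parametrized by the planes in $k^4$. No member of the family contains $\Gamma$, and we recover $\Gamma$ inside the amalgam by a form of parallel transport. For Theorem B we use unitriangular groups, parametrized by a flag variety. This part is inspired by the finite presentations of Steinberg groups \cite{KM} and Steinberg Lie algebras \cite{KL,ZZ}.

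The closest earlier work on infinite infinitesimal fundamental group schemes concerns curves of higher genus and singular varieties. Mehta and Subramanian \cite{MS} and Pauly \cite{Pau} studied Frobenius trivial bundles in connection with base change. Hai, dos Santos and Thinh \cite{HST} described the fundamental group schemes of non-normal varieties obtained by pinching a simply connected one, using duals of cocommutative Hopf algebras.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{s1} collects the results we quote and introduces formal groups and amalgams.
\item Section \ref{s2} is the core of the paper. It exhibits every finitely presented formal group as a virtual retract of an amalgam.
\item Section \ref{s3} computes the amalgam of the unitriangular groups over an algebra, up to a central subgroup.
\item Section \ref{s4} carries out the Godeaux--Serre construction in families and deduces Theorems A, B and C.
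\end{itemize}

\section*{Notation and conventions}
The field $k$ is algebraically closed of characteristic $p>0$, and $S$ denotes a commutative $k$-algebra. For a power $q$ of $p$, put $\fn_q(S)=\{s\in S\mid s^q=0\}$. For a vector space $W$, let $W_q$ be the functor $S\mapsto W\otimes\fn_q(S)$. It is a finite group scheme if $W$ is finite dimensional, and $k_q=\alpha_q$.

A group has \emph{height at most $h$} if it is killed by the $h$-th power of Frobenius. A subgroup has \emph{finite index} if the quotient is a finite scheme. We write $[g,g']=gg'g^{-1}g'^{-1}$.

A morphism of affine schemes is \emph{dominant} if it is injective on functions. Identities between morphisms to an affine scheme can be checked after a dominant morphism. We often use that the multiplication $\alpha_q\times\alpha_q\to\alpha_q$ is dominant.

\section{Preliminaries}\label{s1}

\subsection{Fundamental group schemes}
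The groups $\pi_1^S(X,x)$ and $\pi_1^N(X,x)$ are the Tannakian groups of the numerically flat and of the essentially finite bundles. The second is the largest profinite quotient of the first. We quote the following results.

\begin{theorem}\label{quoted}
Let $X$ be a connected projective $k$-scheme.
\begin{enumerate}
\item If $X$ is smooth and $\pi_1^{\et}(X)=1$, then $\pi_1^S(X,x)=\pi_1^N(X,x)$. Hence every numerically flat bundle on $X$ is trivialized by a power of Frobenius.
\item If $X$ is smooth of dimension at least $3$ and $L$ is ample, then $\pi_1^S(X',x)\cong\pi_1^S(X,x)$ for all large $a$ and all smooth $X'\in|L^{a}|$.
\item If $X$ is a local complete intersection of pure dimension at least $3$ and $X'$ is an ample effective Cartier divisor, then $X'$ is connected and $\pi_1^{\et}(X')\cong\pi_1^{\et}(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is \cite[Corollary 8.3]{La2}, which builds on \cite{EM}. Part (2) is proved in \cite[Section 10]{La1}; see also \cite{BH}. Part (3) is \cite[Expos\'e XII, Corollaire 3.5]{SGA2}.
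\end{proof}

\subsection{Formal groups}

\begin{definition}
Let $H$ be a cocommutative Hopf algebra with coradical $k$. Its formal group $\Gamma$ sends $S$ to the group of grouplike elements of $H\otimes S$.
\end{definition}

The functor $\Gamma$ is the union of the finite local schemes $Z=\Spec C_Z^\vee$, where $C_Z$ runs through the non-zero finite dimensional subcoalgebras of $H$. There is a natural map $\Gamma\to\widehat\Gamma$. If $C_Z$ generates $H$, then a homomorphism defined on $\Gamma$ or $\widehat\Gamma$ is determined by its restriction to $Z$. In particular, a finitely presented formal group has finite height.

\begin{theorem}[Dieudonn\'e--Cartier]\label{DC}
A formal group of height at most $h$ is isomorphic, as a pointed functor, to $\prod_{e=1}^h (W_e)_{p^e}$ for some vector spaces $W_e$, possibly of infinite dimension.
\end{theorem}
\begin{proof}
See \cite[Expos\'e VII$_{\mathrm B}$, 5.2]{SGA3} or \cite{Swe}.
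\end{proof}

We fix such an isomorphism. It defines a scalar multiplication $(\lambda,z)\mapsto \lambda z$ of $\mathbb A^1$ on $\Gamma$, with $0z=e$, which need not respect the group law. A choice of finite dimensional subspaces of the $W_e$ gives a subscheme $Z\cong\alpha_{q_1}\times\dots\times\alpha_{q_r}$, which we call a \emph{box}. Every finite subscheme of $\Gamma$ lies in a box. The ring $\cO(Z)$ is graded, with the coordinates in degree one, and we write $\deg Z$ for its top degree.

\begin{lemma}\label{presentation}
Let $\Gamma$ be finitely presented. There are boxes $Z_0\subseteq Z\subseteq Z'$, with $C_{Z_0}$ generating $H$ and $Z\cdot Z\subseteq Z'$, having the following property. Let $G$ be an affine group scheme and $\sigma\colon Z'\to G$ a pointed morphism with $\sigma(zz')=\sigma(z)\sigma(z')$ on $Z\times Z$. Then $\sigma$ agrees on $Z_0$ with a homomorphism $\widehat\Gamma\to G$.
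\end{lemma}
\begin{proof}
Choose $Z_0$ such that $C_{Z_0}$ generates $H$. Then $H$ is presented by relations of some degree at most $m$ in a basis of $C_{Z_0}$. Choose $Z\supseteq Z_0^{m}$ and $Z'\supseteq Z\cdot Z$.

For a representation $W$ of $G$, the morphism $\sigma$ gives a linear map $\rho\colon C_{Z'}\to\End(W)$ with $\rho(1)=1$ and $\rho(ab)=\rho(a)\rho(b)$ for $a,b\in C_Z$. Hence $\rho$ is multiplicative on words of length at most $m$ in $C_{Z_0}$, and its restriction to $C_{Z_0}$ extends to an action of $H$. This action is functorial in $W$. It is compatible with tensor products, because $C_{Z_0}$ is a generating subcoalgebra. We conclude by Tannakian duality.
\end{proof}

\subsection{Amalgams}
Let $B$ be a connected smooth projective variety. Let $\cN\to B$ be a finite flat group scheme with infinitesimal fibres $N_b$.

\begin{definition}
The amalgam $\pi(\cN)$ is the Tannakian group of the category of pairs $(W,\Phi)$, where $W$ is a finite dimensional vector space and $\Phi\colon\cN\to\GL(W)\times B$ is a homomorphism over $B$.
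\end{definition}

For an affine group scheme $G$, homomorphisms $\pi(\cN)\to G$ correspond to homomorphisms $\Phi\colon\cN\to G\times B$ over $B$. We write $\Phi_b\colon N_b\to G$ for the fibre at $b\in B(k)$. A power of Frobenius kills $\cN$, so $\pi(\cN)$ has finite height and is an inverse limit of finite infinitesimal group schemes.

\begin{lemma}\label{glue}
Let $\Phi\colon\cN\to G\times B$ be as above.
\begin{enumerate}
\item The image of $\pi(\cN)$ in $G$ is generated by the $\Phi_b(N_b)$, for $b\in B(k)$.
\item Suppose that $\cN$ is a closed subscheme of $\mathbf M\times B$ for some affine scheme $\mathbf M$. Let $z\in\mathbf M(S)$, and let $T\subseteq B$ be a connected closed subset such that $z\in N_b(S)$ for all $b\in T(k)$. Then $\Phi_b(z)$ is independent of $b\in T(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\hfill
\begin{enumerate}
\item A function on $\cN$ is a section of a vector bundle on the reduced scheme $B$. It therefore vanishes if it vanishes on every $N_b$.
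\item Give $T$ its reduced structure. A local section of $\cO_T\otimes S$ vanishing at all $k$-points of $T$ is zero, so $\Spec S\times T\to\mathbf M\times B$ factors through $\cN$. Composing with $\Phi$ gives a morphism $\Spec S\times T\to G$. It factors through $\Spec S$, because $G$ is affine and $H^0(T,\cO_T)=k$. \qedhere
\end{enumerate}
\end{proof}

\section{Amalgams over a Grassmannian}\label{s2}

Fix a finitely presented formal group $\Gamma$ and boxes $Z_0\subseteq Z\subseteq Z'$ as in Lemma \ref{presentation}. Fix a power $q>1$ of $p$ with $q>2\deg Z'$. Put
\[
\Delta=\alpha_q^4,\qquad O=\cO(\Delta)=k[t_1,\dots,t_4]/(t_1^q,\dots,t_4^q).
\]
Let $\Gamma^\Delta$ be the group of functions $S\mapsto\Gamma(O\otimes S)$. We form the wreath product $\Gamma^\Delta\rtimes\Delta$, in which $s\in\Delta$ conjugates $g(t)$ to $g(t+s)$. The group $\GL_4$ acts on it.

Choose a finite dimensional subspace $C\subseteq H$, containing $1$, such that $u^{-1}v\in C\otimes S$ for all $S$ and all $u,v\in Z'(S)$. For a plane $F\subseteq k^4$, let $\mathfrak a_F\subseteq O$ be the ideal generated by the linear forms vanishing on $F$. Then
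\[
J_F=\sum_{j\geq1}C^j\otimes\mathfrak a_F^j\subseteq H\otimes O
\]
is a finite dimensional nilpotent algebra.

\begin{definition}
Let $N_F^0(S)$ be the group of elements of $\Gamma^\Delta(S)$ that lie in $1+J_F\otimes\fn_q(S)$. Put $N_F=N_F^0\rtimes F_q\subseteq\Gamma^\Delta\rtimes\Delta$.
\end{definition}

Translations by $F_q$ fix the linear forms vanishing on $F$, so they do normalize $N^0_F$. The group $N_F$ is a finite infinitesimal group scheme, stable under the stabilizer of $F$ in $\GL_4$. The $N_F$ are therefore the fibres of a homogeneous finite flat group scheme $\cN$ over the Grassmannian of planes in $k^4$, to which Lemma \ref{glue}(2) applies. Write $\pi=\pi(\cN)$, and let $\Phi_F\colon N_F\to\pi$ be the universal homomorphisms.

Let $v_1,\dots,v_4$ be the standard basis of $k^4$. Call $g\in\Gamma^\Delta(S)$ \emph{small} if it depends only on $t_1,t_2$, satisfies $g(0,0)=1$, and lies in $1+C\otimes O\otimes\fn_q(S)$. For $g$ small, $s\in\alpha_q(S)$ and $i=1,2$, put
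\[
\langle g\rangle=\Phi_{kv_3+kv_4}(g),\qquad \tau_i(s)=\Phi_{kv_1+kv_2}(sv_i).
\]
The elements $\tau_1(s)$ and $\tau_2(s')$ commute. We have $\langle gg'\rangle=\langle g\rangle\langle g'\rangle$ whenever $g$, $g'$ and $gg'$ are small.

\begin{lemma}\label{translate}
If $g$ is small and $g(0,t_2)=1$, then
\[
\tau_2(s)\langle g\rangle\tau_2(s)^{-1}=\langle g(t_1,t_2+s)\rangle.
\]
The same holds with the two indices exchanged.
\end{lemma}
\begin{proof}
Let $F=kv_2+kv_3$. The functions $g$ and $g(t_1,t_2+s)$ lie in $N_{F'}$ for every plane $F'$ inside $\{t_1=0\}$. These planes form a $\mathbb P^2$ containing $F$ and $kv_3+kv_4$. The translation $sv_2$ lies in $N_{F'}$ for every plane $F'$ containing $v_2$. These form a $\mathbb P^2$ containing $F$ and $kv_1+kv_2$. By Lemma \ref{glue}(2), all terms of the identity can be computed with $\Phi_F$, and the identity holds in $N_F$.
\end{proof}

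Constant functions belong to no $N_F$. We now produce elements of $\pi$ that play their role.

\begin{definition}
A \emph{curve} over $S$ is an element $c(t)\in Z'(S[t]/(t^q))$ congruent to $e$ modulo $\fn_q(S)$. A \emph{square} $\gamma(t_1,t_2)$ is defined in the same way, with two variables. For $s\in\alpha_q(S)$, put $c_s(t)=c(s)^{-1}c(t+s)$. The \emph{transport} along $c$ is
\[
\sigma_i(c,s)=\tau_i(s)\,\langle c_0(t_i)\rangle\,\tau_i(s)^{-1}\,\langle c_s(t_i)\rangle^{-1}\in\pi(S),\qquad i=1,2.
\]
\end{definition}

The functions $c_s(t_i)$ are small by the choice of $C$. The transport is natural in $S$, depends only on $c_0$ and $s$, and is trivial if $c$ is constant. The same word, evaluated in the wreath product, is the constant function $c(0)^{-1}c(s)$. The next lemma says that transport is flat.

\begin{lemma}\label{square}
For every square $\gamma$ and all $s_1,s_2\in\alpha_q(S)$,
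\[
\sigma_2(\gamma(0,t),s_2)\,\sigma_1(\gamma(t,s_2),s_1)=\sigma_1(\gamma(t,0),s_1)\,\sigma_2(\gamma(s_1,t),s_2).
\]
\end{lemma}
\begin{proof}
Put $\gamma_{a,b}=\gamma(a,b)^{-1}\gamma(t_1+a,t_2+b)$, a small function. Let $c(t)=\gamma(0,t)$ and $u=c(t_2)^{-1}\gamma(t_1,t_2)$. Then $\gamma_{0,0}=c_0(t_2)\,u$, and $u$ is small with $u(0,t_2)=1$. By Lemma \ref{translate},
\begin{align*}
\tau_2(s_2)\langle\gamma_{0,0}\rangle\tau_2(s_2)^{-1}
&=\sigma_2(c,s_2)\,\langle c_{s_2}(t_2)\rangle\,\langle u(t_1,t_2+s_2)\rangle\\
&=\sigma_2(c,s_2)\,\langle\gamma_{0,s_2}\rangle.
\end{align*}
The element $\sigma_2(c,s_2)$ is a word in $\tau_2(s_2)$ and in small functions of $t_2$ alone. By Lemma \ref{translate} again, it commutes with $\tau_1(s_1)$.

Now conjugate by $\tau_1(s_1)$, and apply the same computation to the square $\gamma(t_1,t_2+s_2)$ with the indices exchanged. We find that the conjugate of $\langle\gamma_{0,0}\rangle$ by $\tau_1(s_1)\tau_2(s_2)$ is
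\[
\sigma_2(\gamma(0,t),s_2)\,\sigma_1(\gamma(t,s_2),s_1)\,\langle\gamma_{s_1,s_2}\rangle.
\]
Conjugating in the other order gives the right hand side of the lemma, multiplied by the same factor $\langle\gamma_{s_1,s_2}\rangle$.
\end{proof}

\begin{proposition}\label{section}
Let $Y$ be $Z'$ or $Z\times Z$, and let $f\colon Y\to Z'$ be a pointed morphism.
\begin{enumerate}
\item There is a unique morphism $\sigma_f\colon Y\to\pi$ such that
\[
\sigma_i(f(ty),s)=\sigma_f(sy)\qquad (y\in Y,\ s\in\alpha_q,\ i=1,2).
\]
\item Let $\sigma\colon Z'\to\pi$ be the morphism attached to the identity. Then $\sigma_f=\sigma\circ f$.
\item We have $\sigma(zz')=\sigma(z)\sigma(z')$ on $Z\times Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
The top degree of $\cO(Y)$ is less than $q$. Hence the scalar multiplication $\alpha_q\times Y\to Y$ is dominant, and it identifies $\cO(Y)$ with the subring $\bigoplus_j s^j\cO(Y)_j$ of $\cO(\alpha_q\times Y)$.
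\begin{enumerate}
\item Put $T_i(s,y)=\sigma_i(f(ty),s)$. Lemma \ref{square}, applied to $\gamma=f(t_1t_2y)$, gives $T_1(s_1,s_2y)=T_2(s_2,s_1y)$. For a function $\psi$ on $\pi$, write $T_i^*\psi=\sum_{l,j} s^l a^i_{l,j}$ with $a^i_{l,j}\in\cO(Y)_j$. Then, for each $j$,
\[
\sum_{l<q}s_1^ls_2^j\,a^1_{l,j}=\sum_{l<q}s_2^ls_1^j\,a^2_{l,j}.
\]
Since only degrees $j<q$ occur, this forces $a^i_{l,j}=0$ for $l\neq j$, and $a^1_{j,j}=a^2_{j,j}$. So $T_1=T_2$, and both factor uniquely through $(s,y)\mapsto sy$.

\item Write the coordinates of $f$ as sums $\sum_{j\geq1}f_j$ of homogeneous terms. If such a sum has zero $p^e$-th power, then so does each $f_j$, because the $f_j^{p^e}$ have distinct degrees. Hence $f_\lambda=\sum_j\lambda^{j-1}f_j$ defines a morphism $\mathbb A^1\times Y\to Z'$, and $\lambda f_\lambda(y)=f(\lambda y)$. Apply Lemma \ref{square} to
\[
\gamma(t_1,t_2)=t_1t_2\,f_{t_1s_2}(y).
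\]
The curves $\gamma(0,t)$ and $\gamma(t,0)$ are constant. We have $\gamma(t,s_2)=f(ts_2y)$. Finally, $\gamma(s_1,t)=tw$ with $w=s_1f_{s_1s_2}(y)$, and $s_2w=f(s_1s_2y)$. The lemma therefore reads $\sigma_f(s_1s_2y)=\sigma(f(s_1s_2y))$. We conclude by dominance.

\item Let $\mu\colon Z\times Z\to Z'$ be the group law. Apply Lemma \ref{square} to $\gamma=\mu(t_2z,t_1t_2z')$. The curve $\gamma(t,0)$ is constant, and $\gamma(t,s_2)$ is a left translate of $t\mapsto ts_2z'$. We obtain
\[
\sigma(s_2z)\,\sigma(s_1s_2z')=\sigma_\mu(s_2z,s_1s_2z').
\]
The morphism $(s_1,s_2,z,z')\mapsto(s_2z,s_1s_2z')$ is dominant, because $q>2\deg Z$. The claim now follows from (2). \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{retract}
There is a faithfully flat homomorphism $\pi\to\alpha_q^4$ whose kernel admits $\widehat\Gamma$ as a retract.
\end{theorem}
\begin{proof}
The Weil restriction $\widehat\Gamma^\Delta$ is an affine group scheme. The inclusions $N_F\subseteq\Gamma^\Delta\rtimes\Delta$ induce a homomorphism $\theta\colon\pi\to\widehat\Gamma^\Delta\rtimes\Delta$. Its composite with the projection to $\Delta$ is faithfully flat, since the $F_q$ generate $\Delta$. Let $\pi'$ be the kernel of this composite. Define $r\colon\pi'\to\widehat\Gamma$ as $\theta$ followed by evaluation at $0\in\Delta$.

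By Proposition \ref{section} and Lemma \ref{presentation}, there is a homomorphism $\iota\colon\widehat\Gamma\to\pi$ that agrees with $\sigma$ on $Z_0$. Now $\theta(\sigma_i(c,s))$ is the constant function $c(0)^{-1}c(s)$. Taking $c(t)=tz$ and using dominance, we see that $\theta(\sigma(z))$ is the constant function $z$. So $\theta\circ\iota$ agrees on $Z_0$, and hence everywhere, with the inclusion of the constant functions. Thus $\iota$ lands in $\pi'$ and $r\circ\iota$ is the identity.
\end{proof}

\section{Amalgams over a flag variety}\label{s3}

Let $R$ be a finitely presented algebra, $n\geq5$, and $q>1$ a power of $p$. Choose a finite presentation with relations of degree at most $m$, and let $V\subseteq R$ be spanned by $1$ and the words of length at most $m$. Then
\begin{equation}\label{quadratic}
R=\Big(\bigoplus_{l\geq1}V^{\otimes l}\Big)\Big/\big(\ker(V\oplus V^{\otimes2}\to R)\big).
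\end{equation}
Write $V^l\subseteq R$ for the span of the products of $l$ elements of $V$.

For a complete flag $F$ in $k^n$, put $\mathfrak u^l_F=\{\xi\in\End(k^n)\mid\xi F_i\subseteq F_{i-l}\text{ for all }i\}$ and
\[
N_F=1+\sum_{l\geq1}\mathfrak u_F^l\otimes(V^l)_q .
\]
For the standard flag, this is the group of unitriangular matrices whose $(i,j)$ entry lies in $(V^{j-i})_q$. The $N_F$ are the fibres of a homogeneous finite flat group scheme $\cN$ over the flag variety.

\begin{definition}
A \emph{Steinberg system of level $q$} is a finite group scheme $G$ with homomorphisms $x_{ij}\colon(V^2)_q\to G$, for $i\neq j$, such that the $x_{ij}(V_q)$ generate $G$ and, for $a,b\in V_q$,
\begin{align}
[x_{ij}(a),x_{kl}(b)]&=1 &&\text{if $j\neq k$ and $i\neq l$,}\label{S1}\\
[x_{ij}(a),x_{jl}(b)]&=x_{il}(ab) &&\text{if $i\neq l$.}\label{S2}
\end{align}
\end{definition}

The commutator of $1+saE_{ij}$ and $1+s'bE_{jl}$ is $1+ss'abE_{il}$, and $(s,s')\mapsto ss'$ is dominant. Hence $N_F$ is generated by its superdiagonal subgroups. For the same reason, $E_{n,q}(A)$ is a Steinberg system for every finite dimensional quotient $A$ of $R$.

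\begin{proposition}\label{system}
Every finite quotient $G$ of $\pi(\cN)$ is a Steinberg system of level $q$, compatibly with quotient maps.
\end{proposition}
\begin{proof}
Let $\xi$ be a nilpotent endomorphism of rank one, and let $l\in\{1,2\}$. The closed set $T_l(\xi)=\{F\mid \xi\in\mathfrak u^l_F\}$ is stable under the Borel subgroup fixing a flag $F^0$ with $F^0_1=\operatorname{im}\xi$ and $F^0_{n-1}=\ker\xi$. Each of its components contains the unique fixed point $F^0$, so it is connected. By Lemma \ref{glue}(2), for $a\in(V^l)_q$ the element
\[
x_\xi(a)=\Phi_F(1+\xi\otimes a)
\]
does not depend on $F\in T_l(\xi)$.

Given a basis $\beta$ of $k^n$ with matrix units $E_{ij}$, put $x_{ij}=x_{E_{ij}}$. Each of the relations \eqref{S1} and \eqref{S2} holds inside $N_F$, for the flag $F$ attached to a suitable ordering of $\beta$. Let $G_\beta\subseteq G$ be generated by the $x_{ij}(V_q)$. It contains $\Phi_F(N_F)$ for each flag $F$ attached to an ordering of $\beta$.

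Let $u=1+cE_{kl}$ with $c\in k$. If $(i,j)\neq(l,k)$, order $\beta$ so that $i$ precedes $j$ and $k$ precedes $l$. Then $\xi=uE_{ij}u^{-1}$ lies in $\mathfrak u_F^1$, so $x_\xi(V_q)\subseteq G_\beta$. The remaining pair $(l,k)$ follows from \eqref{S2} for the basis $u\beta$, by dominance. Thus $G_{u\beta}\subseteq G_\beta$. The matrices $u$ generate $\SL_n(k)$, which acts transitively on flags. So $G_\beta$ contains every $\Phi_F(N_F)$, and $G_\beta=G$ by Lemma \ref{glue}(1).
\end{proof}

The next lemma is the finite presentation of the Steinberg Lie algebra (compare \cite{ZZ}). We include the short proof.

\begin{lemma}\label{lie}
Let $G$ be a Steinberg system. The differentials $e_{ij}\colon V^2\to\Lie G$ of the $x_{ij}$ extend uniquely to linear maps on $R$ such that, for all $a,b\in R$,
\begin{align*}
[e_{ij}(a),e_{kl}(b)]&=0 &&\text{if $j\neq k$ and $i\neq l$,}\\
[e_{ij}(a),e_{jl}(b)]&=e_{il}(ab)&&\text{if $i\neq l$.}
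\end{align*}
\end{lemma}
\begin{proof}
We define $e_{ij}$ on $V^{\otimes m}$ by induction, so that both relations hold for tensors of total degree at most $m$. For $m=2$ they follow by differentiating \eqref{S1} and \eqref{S2}. Let $m\geq3$.

In the first relation we may assume that $a=a'\otimes a''$. Choose $t\notin\{i,j,k,l\}$. Then $e_{ij}(a)=[e_{it}(a'),e_{tj}(a'')]$, and both terms commute with $e_{kl}(b)$ by induction.

For the second, the Jacobi identity gives, when $i,j,l,t$ are distinct,
\[
[e_{ij}(a'\otimes a''),e_{jl}(b)]=[e_{it}(a'),e_{tl}(a''\otimes b)].
\]
So, for a pure tensor of degree $m$, the bracket is unchanged if we change both the place where the tensor is cut and the middle index. There are at least two places and at least three middle indices. Hence the bracket depends on neither, and it defines $e_{il}$ on $V^{\otimes m}$.

The common kernel of the $e_{ij}$ is an ideal containing the relations in \eqref{quadratic}, so the $e_{ij}$ descend to $R$. Uniqueness holds because $V$ generates $R$.
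\end{proof}

For a Steinberg system $G$ and a finite dimensional quotient $A$ of $R$, let $G_A\subseteq G\times E_{n,q}(A)$ be the Steinberg system generated by the pairs of corresponding generators. The kernel $K_A$ of $G_A\to E_{n,q}(A)$ is a normal subgroup of $G$, and it decreases as $A$ grows.

\begin{proposition}\label{central}
For $A$ large enough, $K_A$ is central in $G$.
\end{proposition}
\begin{proof}
We use induction on $q$, for all pairs $(R,V)$ at once. In level $1$ the group $G$ is trivial.

The common kernel $I$ of the $e_{ij}$ is an ideal of finite codimension. Replacing $G$ by $G_{R/I}$, we may assume that there is a homomorphism $\varphi\colon G\to\GL_n(R/I)$ with $d\varphi(e_{ij}(r))=rE_{ij}$. Then $d\varphi$ is injective on each $e_{ij}(R)$, and $K_A\subseteq\ker\varphi$ for large $A$.

\emph{Step 1: the Lie algebra.} Let $\ft$ be spanned by the elements $h_{kl}(b,c)=[e_{kl}(b),e_{lk}(c)]$. For distinct $i,j,m$, the Jacobi identity gives
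\[
h_{ij}(b,c)=h_{im}(b,c)+h_{mj}(1,cb).
\]
So, for fixed $i,j$, the space $\ft$ is spanned by the $h_{kl}(b,c)$ with $\{k,l\}\neq\{i,j\}$. It follows that $[\ft,e_{ij}(R)]\subseteq e_{ij}(R)$, and that $\fs=\ft+\sum e_{ij}(R)$ is a perfect Lie subalgebra.

For $a\in V_q(S)$, $r\in R$ and $(k,l)\neq(j,i)$, we have
\begin{equation}\label{adjoint}
\Ad(x_{ij}(a))\,e_{kl}(r)=e_{kl}(r)+\delta_{jk}\,e_{il}(ar)-\delta_{il}\,e_{kj}(ra).
\end{equation}
Indeed, this holds for $r\in V$ by \eqref{S1} and \eqref{S2}. It extends to products, by writing $e_{kl}(rr')=[e_{kt}(r),e_{tl}(r')]$ with $t\notin\{i,j,k,l\}$.

The $e_{kl}(R)$ with $(k,l)\neq(j,i)$ generate $\fs$, so $G$ preserves $\fs$. Let $\fm$ be the restricted subalgebra generated by $\fs$. It is the Lie algebra of a normal subgroup $M\subseteq G$ of height at most one.

\emph{Step 2: $M\cap\ker\varphi$ is central in $G$.} It is enough to show that $G$ acts trivially on its Lie algebra $\mathfrak c=\fm\cap\ker d\varphi$.

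The image of $\ft$ consists of diagonal matrices, so $\fs\cap\ker d\varphi$ lies in $\ft$. Its bracket with $e_{ij}(R)$ lies in $e_{ij}(R)\cap\ker d\varphi=0$. Thus $\fs\cap\ker d\varphi$ is central in $\fs$. It contains $[\mathfrak c,\fs]$, and $\fs$ is perfect, so $[\mathfrak c,\fs]=0$. Hence $M$ acts trivially on $\mathfrak c$. This settles the case $q=p$, where $G=M$.

Suppose that $q>p$. We claim that $e_{kl}(r)^{[p]}=0$ for all $k,l$ and $r$. This is true for $r\in V$. If it is true for $r$, apply $\Ad(x_{ij}(sv))$ to $e_{jl}(r)^{[p]}=0$, with $v\in V$ and $S=k[s]/(s^q)$. By \eqref{adjoint} we get $s^pe_{il}(vr)^{[p]}=0$, and $s^p\neq0$. The claim follows.

Therefore $\fm=\ft'+\sum e_{ij}(R)$, where $\ft'$ is the restricted subalgebra generated by $\ft$, and so $\mathfrak c\subseteq\ft'$. Applying \eqref{adjoint} to the $h_{kl}(b,c)$ with $\{k,l\}\neq\{i,j\}$, we find
\[
\Ad(x_{ij}(a))\,y-y\in e_{ij}(R)\otimes S
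\]
for $y\in\ft$. The same holds for $y\in\ft'$, because $e_{ij}(R)$ is a restricted ideal of $\ft'+e_{ij}(R)$. For $y\in\mathfrak c$, this difference is also killed by $d\varphi$, so it is zero.

\emph{Step 3: conclusion.} Frobenius identifies $(V^2)_q/(V^2)_p$ with $((V^{(p)})^2)_{q/p}$ and respects products. So $G/M$ is a Steinberg system of level $q/p$ for $(R^{(p)},V^{(p)})$, and $K_A$ maps into its subgroup $K_{A^{(p)}}$. By induction, for $A$ large,
\[
[K_A,G]\subseteq K_A\cap M\subseteq M\cap\ker\varphi.
\]
By Step 2, for each $\kappa\in K_A(S)$ the map $g\mapsto[\kappa,g]$ is a homomorphism from $G_S$ to a commutative group. It kills the commutators $x_{il}(ss'v)=[x_{ij}(sv),x_{jl}(s')]$, for $v\in V$. By dominance it kills every $x_{il}(V_q)$. So $K_A$ commutes with the generators of $G$.
\end{proof}

\begin{theorem}\label{steinberg}
There is a faithfully flat homomorphism $\pi(\cN)\to\varprojlim_AE_{n,q}(A)$ with central kernel.
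\end{theorem}
\begin{proof}
The natural maps $N_F\to\GL_n(A)$ define compatible homomorphisms $\pi(\cN)\to\GL_n(A)$. Their images are the $E_{n,q}(A)$, by Proposition \ref{system}. For a finite quotient $G$ of $\pi(\cN)$, the image of $\pi(\cN)$ in $G\times E_{n,q}(A)$ is $G_A$. So the kernel in question maps into every $K_A$, hence into the centre of $G$ by Proposition \ref{central}.
\end{proof}

\section{Godeaux--Serre varieties for families of group schemes}\label{s4}

Let $B$ and $\cN$ be as in Theorem C. Let $\cA$ be the direct image of $\cO_\cN$, a vector bundle on $B$. We use the same letter for its pullbacks. Put $\ell=\max_b\dim\Lie N_b$.

\begin{proposition}\label{cover}
For every $m\geq\ell+2$, there are a connected smooth projective $B$-variety $X$ of dimension $m$ and an $\cN$-torsor $Y\to X$ such that:
\begin{enumerate}
\item $Y$ is a local complete intersection, regular in codimension $2$;
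\item $H^0(B,\cF)\cong H^0(Y,\cF)$ for $\cF=\cO$, $\cA$ and $\cA\otimes\cA$;
\item $\pi_1^{\et}(X)=1$;
\item $H^0(Y_{\mathrm{reg}},\Omega^1)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r=m+\ell+2$, and let $P\to B$ be the bundle of lines in $\cA^{\oplus r}$. The group $\cN$ acts on $P$ through the regular representation. A point over $b$ with non-trivial stabilizer is an eigenline of some non-zero $\xi\in\Lie N_b$. Such a $\xi$ acts on the fibre of $\cA$ as a non-zero derivation, hence not as a scalar. Its eigenspaces in the fibre of $\cA^{\oplus r}$ therefore have codimension at least $r$. So the complement of the free locus $P^\circ$ has codimension at least $r-\ell+1>m$.

Let $\varpi\colon P\to Q=P/\cN$ be the quotient. It is a finite homeomorphism through which a power of Frobenius factors, so $Q$ is projective. Over $Q^\circ=\varpi(P^\circ)$ it is an $\cN$-torsor \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}. In particular, $Q^\circ$ is smooth.

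By Serre vanishing and duality, we can choose a very ample line bundle on $Q$ whose pullback $L$ satisfies
\begin{equation}\label{vanishing}
H^i(P,\cF\otimes L^{-j})=0\qquad(i<\dim P,\ j\geq1)
\end{equation}
for $\cF=\cO_P,\ \Omega^1_P,\ \cA$ and $\cA\otimes\cA$. Let $X$ be the intersection of $c=\dim P-m$ general hyperplane sections of $Q$, and let $Y=\varpi^{-1}(X)$. Then $X$ lies in $Q^\circ$, and it is smooth of dimension $m$.

\begin{enumerate}
\item The scheme $Y$ is a complete intersection in $P$. To bound its singular locus we use the dimension count of \cite{Bas}. At each point $y\in P^\circ$, the differential of $\varpi$ has rank at least $\dim P-\ell\geq c$. Hence the $c$-tuples of hyperplanes whose pullbacks vanish at $y$, with dependent differentials, have codimension at least
\[
c+(\dim P-\ell-c+1)=\dim P-\ell+1.
\]
For a general tuple, the singular locus of $Y$ thus has dimension at most $\ell-1\leq m-3$.

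\item The Koszul complex and \eqref{vanishing} give $H^0(Y,\cF|_Y)=H^0(P,\cF)$ for each of the four bundles $\cF$. Since $P\to B$ is a projective bundle, (2) follows. In particular, $Y$ and $X$ are connected.

\item Applying Theorem \ref{quoted}(3) to the successive intersections gives
\[
\pi_1^{\et}(Y)=\pi_1^{\et}(P)=\pi_1^{\et}(B)=1,
\]
and $Y\to X$ is a universal homeomorphism.

\item We have $H^0(Y,\Omega^1_P|_Y)=H^0(P,\Omega^1_P)=H^0(B,\Omega^1_B)=0$. As $m\geq2$, the Koszul complex also gives $H^1(Y,L^{-1})=0$. The scheme $Y$ is Cohen--Macaulay and regular in codimension $2$, so restriction to $Y_{\mathrm{reg}}$ does not change $H^0$ or $H^1$ of a vector bundle. We conclude by the conormal sequence on $Y_{\mathrm{reg}}$,
\[
0\to (L^{-1})^{\oplus c}\to\Omega^1_P|_{Y_{\mathrm{reg}}}\to\Omega^1_{Y_{\mathrm{reg}}}\to0. \qedhere
\]
\end{enumerate}
\end{proof}

\begin{theorem}\label{GS}
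For every $d\geq2$, there is a connected smooth projective variety $X$ of dimension $d$ with $\pi_1^{\et}(X)=1$ and
\[
\pi_1^S(X,x)=\pi_1^N(X,x)\cong\pi(\cN).
\]
\end{theorem}
\begin{proof}
Take $Y\to X$ from Proposition \ref{cover}, with $m\geq\max(d,\ell+2)$.

We first show, following \cite{Bas}, that a vector bundle $\cE$ on $Y$ with trivial Frobenius pullback is trivial. On $Y_{\mathrm{reg}}$, the canonical connection on this pullback differs from the trivial one by a matrix of global $1$-forms. That matrix is zero by Proposition \ref{cover}(4). By Cartier descent \cite[Theorem 5.1]{Kat}, $\cE$ is trivial on $Y_{\mathrm{reg}}$, and hence on the normal variety $Y$. By induction, every bundle on $Y$ trivialized by a power of Frobenius is trivial.

By Theorem \ref{quoted}(1), every numerically flat bundle on $X$ therefore becomes trivial on $Y$. Conversely, a bundle that becomes trivial on the finite cover $Y$ is numerically flat. So numerically flat bundles on $X$ correspond to $\cN$-linearizations of trivial bundles $W\otimes\cO_Y$.

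A linearization is a morphism $\cN\times_BY\to\GL(W)$ satisfying the cocycle condition. By Proposition \ref{cover}(2) for $\cA$, it factors uniquely through a morphism $\Phi\colon\cN\to\GL(W)$. By the same statement for $\cA\otimes\cA$, the cocycle condition says exactly that $\Phi$ is a homomorphism over $B$. Since $H^0(Y,\cO_Y)=k$, morphisms of bundles correspond to equivariant linear maps. This equivalence respects tensor products. It also respects fibre functors, because $x$ lifts to a $k$-point of $Y$. Hence $\pi_1^S(X,x)\cong\pi(\cN)$.

By Theorem \ref{quoted}(2), we can cut $X$ down to dimension $d$ without changing $\pi_1^S$. The group $\pi(\cN)$ is an inverse limit of finite infinitesimal group schemes, so it is also $\pi_1^N$, and the \'etale fundamental group is trivial.
\end{proof}

It remains to prove the converse statement in Theorem A.

\begin{proposition}\label{finite}
Let $X$ be a connected smooth projective variety and $h\geq1$. The largest quotient of $\pi_1^N(X,x)$ of height at most $h$ is the completion of a finitely presented formal group.
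\end{proposition}
\begin{proof}
Let $f\colon X_0\to X$ be the $h$-th relative Frobenius with target $X$. It is finite and flat. The representations of the quotient in question correspond to the bundles $\cE$ with $f^*\cE$ trivial (see \cite{MS}), that is, to descent data on trivial bundles $W\otimes\cO_{X_0}$.

Put $X_1=X_0\times_XX_0$ and $X_2=X_0\times_XX_0\times_XX_0$. The algebras $H^0(X_i,\cO)$ are local and finite dimensional. Let $C_i$ be the dual coalgebras, and let $e$ be the grouplike element of $C_1$. The projections induce coalgebra maps $p_{12},p_{23},p_{13}\colon C_2\to C_1$. A descent datum is a linear map $\rho\colon C_1\to\End(W)$ such that $\rho(e)=1$ and
\[
\rho(p_{13}c)=\sum\rho(p_{12}c_{(1)})\,\rho(p_{23}c_{(2)})\qquad(c\in C_2).
\]
It is thus a module over the quotient $H$ of the tensor algebra of $C_1$ by these finitely many relations.

The tensor algebra is a cocommutative bialgebra, and the relations equate coalgebra maps, so $H$ is a bialgebra. It is generated by a connected subcoalgebra containing $1$. Hence it is connected, and so it is a Hopf algebra. The tensor product of descent data is the tensor product of $H$-modules.
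\end{proof}

We can now deduce the theorems of the introduction. Grassmannians and flag varieties are simply connected and have no non-zero global $1$-forms, so Theorem \ref{GS} applies to the families of Sections \ref{s2} and \ref{s3}.

\begin{theorem}\label{main}
Theorem A holds. Consequently, for an affine group scheme $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is a virtual retract of the completion of a finitely presented formal group;
\item $G$ is a virtual retract of the Nori fundamental group scheme of a connected smooth projective variety for which this group scheme has finite height;
\item the same holds for a surface with trivial \'etale fundamental group.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part of Theorem A follows from Theorems \ref{retract} and \ref{GS}. The second part is Proposition \ref{finite}, which also shows that (2) implies (1). Clearly (3) implies (2).

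Suppose that $G$ is a retract of a subgroup $G'\subseteq\widehat\Gamma$ of finite index. Take a surface $X$ and a retraction $r\colon K\rtimes\widehat\Gamma\to\widehat\Gamma$ as in Theorem A. Then $r^{-1}(G')$ has finite index in $\pi_1^N(X,x)$ and retracts onto $G'$, hence onto $G$. So (1) implies (3).
\end{proof}

\begin{theorem}\label{mainB}
Theorem B holds. Moreover, there is an exact and fully faithful functor from finite dimensional $R$-modules to essentially finite bundles on $X$. It multiplies dimensions by $n$ and preserves simple objects.
\end{theorem}
\begin{proof}
Theorem B follows from Theorems \ref{steinberg} and \ref{GS}. The functor sends a module $W$ over a finite dimensional quotient $A$ to the representation $W^{\oplus n}$ of $E_{n,q}(A)$. The Lie algebra of this group contains the $aE_{ij}$ with $i\neq j$, which generate the algebra $M_n(A)$. So equivariant maps and subrepresentations are exactly $M_n(A)$-linear maps and $M_n(A)$-submodules. We conclude by Morita equivalence.
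\end{proof}

\begin{remark}\label{sharp}
The subgroup of finite index in Theorem A cannot be avoided. Take $H=k[y]$, with $y$ primitive. The characters of $\widehat\Gamma$ form the infinite group $(k,+)$, which is killed by $p$. A smooth projective variety has only finitely many line bundles of order $p$. So $\widehat\Gamma$ is not a quotient of its Nori fundamental group scheme.

We do not determine the kernel $K$ in Theorem A or the central subgroup in Theorem B. We also leave open the classification of fundamental group schemes up to isomorphism, and the case of infinite height.
\end{remark}

\begin{thebibliography}{DGMS}
\bibitem[Bas]{Bas} G.~Bassan, \emph{Finite group schemes as fundamental group schemes of smooth projective varieties}, arXiv:2608.27246 (2026).
\bibitem[BH]{BH} I.~Biswas and Y.~Holla, \emph{Comparison of fundamental group schemes of a projective variety and an ample hypersurface}, J. Algebraic Geom. 16 (2007).
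\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).
\bibitem[EM]{EM} H.~Esnault and V.~Mehta, \emph{Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles}, Invent. Math. 181 (2010).
\bibitem[HST]{HST} P.~H.~Hai, J.~P.~dos Santos and D.~V.~Thinh, \emph{Singular varieties and infinitesimal non-commutative Witt vectors}, arXiv:2507.06768 (2025).
\bibitem[KL]{KL} C.~Kassel and J.-L.~Loday, \emph{Extensions centrales d'alg\`ebres de Lie}, Ann. Inst. Fourier 32 (1982).
\bibitem[Kat]{Kat} N.~Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970).
\bibitem[KM]{KM} S.~Krsti\'c and J.~McCool, \emph{Presenting $\GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra 141 (1999).
\bibitem[La1]{La1} A.~Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier 61 (2011).
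\bibitem[La2]{La2} A.~Langer, \emph{On the S-fundamental group scheme. II}, J. Inst. Math. Jussieu 11 (2012).
\bibitem[MS]{MS} V.~B.~Mehta and S.~Subramanian, \emph{Some remarks on the local fundamental group scheme}, Proc. Indian Acad. Sci. Math. Sci. 118 (2008).
\bibitem[Nor]{Nor} M.~V.~Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. 91 (1982).
\bibitem[Pau]{Pau} C.~Pauly, \emph{A smooth counterexample to Nori's conjecture on the fundamental group scheme}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico (1958).
\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland (1968).
\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer (1970).
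\bibitem[Swe]{Swe} M.~Sweedler, \emph{Hopf algebras with one grouplike element}, Trans. Amer. Math. Soc. 127 (1967).
\bibitem[ZZ]{ZZ} E.~Zelmanov and Z.~Zhang, \emph{Finite presentability of universal central extensions of $\mathfrak{sl}_n$} (2021).
\end{thebibliography}

\end{document}
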